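\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[text={6.5in,9.0in},centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Norm}[1]{\left\|#1\right\|}

\title{A short proof of global existence for the\\ superlinear stochastic heat equation on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Chen and Huang \cite{CH23} on the stochastic heat equation
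  on $\R^d$ with locally Lipschitz, superlinear coefficients and spatially correlated noise. We
  truncate the coefficients at a deterministic level that rises in time like a staircase. From one
  step to the next the level is multiplied by four, while the bound on the
  $L^p(\Omega\times\R^d)$-norm of the solution only doubles, so the level is unlikely to be reached.
  The argument also gives a global solution in the critical case, where the original theorem
  provides a local one.

  \bigskip
  \noindent{\it Keywords.} Stochastic heat equation; superlinear coefficients; non-explosion;
  Dalang's condition; Osgood condition.
\end{abstract}

\section{Introduction}

Consider the stochastic heat equation
\begin{equation}\label{E:SHE}
  \begin{cases}
    \partial_t u(t,x)=\frac12\Delta u(t,x)+b(u(t,x))+\sigma(u(t,x))\dot W(t,x), & t>0,\ x\in\R^d,\\[0.3em]
    u(0,\cdot)=u_0,
  \end{cases}
\end{equation}
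whose coefficients are only locally Lipschitz. Here $\dot W$ is a centered Gaussian noise with
covariance $\delta(t-s)f(x-y)$, where $f$ is a nonnegative, nonnegative-definite tempered measure,
written below as if it were a function. On its Fourier transform we impose the improved form of
{\it Dalang's condition} \cite{Dal99}:
\begin{equation}\label{E:Dalang}
  \Upsilon_\alpha:=(2\pi)^{-d}\int_{\R^d}\frac{\hat f(\ud\xi)}{(1+|\xi|^2)^{1-\alpha}}<\infty
  \quad\text{for some }\alpha\in(0,1).
\end{equation}
Let $p_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/(2t)}$, and for predictable random fields $F$ and $G$ put
\begin{equation*}
  Z[F,G](t,x):=\int_0^t\!\!\int_{\R^d}p_{t-s}(x-y)F(s,y)\,\ud y\,\ud s
  +\int_0^t\!\!\int_{\R^d}p_{t-s}(x-y)G(s,y)\,W(\ud s,\ud y).
\end{equation*}
The filtration satisfies the usual conditions, and the last term is a Walsh integral
\cite{Wal86,Dal99}, extended by localization to integrands with a.s.\ finite quadratic variation. A
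{\it solution} of \eqref{E:SHE} is a predictable random field $u$ such that, for every $(t,x)$,
\begin{equation}\label{E:Mild}
  u(t,x)=(p_t*u_0)(x)+Z[b(u),\sigma(u)](t,x)\quad\text{a.s.}
\end{equation}

For additive noise, explosion is tied to the Osgood condition $\int^\infty\ud z/b(z)<\infty$; see
Fern\'andez Bonder and Groisman \cite{FG09} and Foondun and Nualart \cite{FN21}. For multiplicative
space-time white noise on $[0,1]$, Dalang, Khoshnevisan and Zhang \cite{DKZ19} excluded explosion when
$|b(z)|=O(|z|\log|z|)$ and $|\sigma(z)|=o(|z|(\log|z|)^{1/4})$. Salins \cite{Sal22} treated bounded
domains under Osgood-type assumptions. On the whole space, Chen and Huang \cite{CH23} considered the
condition
\begin{equation}\label{E:Growth}
  |b(z)|=O\big(|z|\log|z|\big)\quad\text{and}\quad
  |\sigma(z)|=O\big(|z|(\log|z|)^{\alpha/2}\big)\quad\text{as }|z|\to\infty,
\end{equation}
with $b(0)=\sigma(0)=0$ and $u_0\in L^\infty\cap L^p$, $p>(d+2)/\alpha$. Their Theorem~1.1 gives a
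unique H\"older continuous solution up to some deterministic time, and for all time if both $O$'s are
replaced by $o$'s. Chen, Foondun, Huang and Salins \cite{CFHS23} later obtained global solutions when
\begin{equation}\label{E:CFHS}
  |b(z)|\le|z|\,g(|z|)\quad\text{and}\quad
  |\sigma(z)|\le|z|\,g(|z|)^{\alpha/2}\big(\log g(|z|)\big)^{-1/2}
\end{equation}
for a nondecreasing $g\ge e^{1/\alpha}$ with $\int_1^\infty\ud r/(rg(r))=\infty$. This admits larger
drifts but, as they point out, does not reach the growth of $\sigma$ in \eqref{E:Growth}, for which
they refer back to \cite{CH23}. In dimension one, initial data without decay are treated in
\cite{SZ21,FKN24,JO26}, under restrictions on the growth of the local Lipschitz constants. Our purpose
is to give a short proof of the following statement, which contains all three parts of
\cite[Theorem~1.1]{CH23}.

\begin{theorem}\label{T:Main}
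  Assume \eqref{E:Dalang}, and let $u_0\in L^\infty(\R^d)\cap L^p(\R^d)$ for some $p\in[1,\infty)$.
  Let $b$ and $\sigma$ be locally Lipschitz, vanish at zero, and satisfy \eqref{E:Growth}. Then the
  following hold for every $T>0$.
  \begin{enumerate}[(a)]
    \item (Global solution) Equation \eqref{E:SHE} has a solution $u$ on $(0,T]\times\R^d$ whose paths
      are a.s.\ bounded and continuous.
    \item (Uniqueness) If $v$ is any solution and $(t,x)\in(0,T]\times\R^d$, then $v(t,x)=u(t,x)$
      a.s.\ on the event that $v\in L^\infty((0,t]\times\R^d)$. In particular, $u$ is the only
      solution with a.s.\ bounded paths.
    \item (H\"older continuity) Almost surely, for all $\theta\in(0,\alpha)$ and $t_0\in(0,T)$, $u$ is
      H\"older continuous on $[t_0,T]\times\R^d$ with exponent $\theta/2$ in time and $\theta$ in
      space.
  \end{enumerate}
\end{theorem}

The proof is given in Section~\ref{S:Main}.

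\begin{remark}[The uniqueness class]
  In \cite{CH23}, uniqueness is deduced from that for the truncated equations. This identifies a
  solution for as long as it stays bounded, which is what part (b) makes explicit. No continuity,
  decay or moment assumption is placed on $v$.
\end{remark}

\begin{remark}[The idea of the proof]
  If the coefficients are truncated at height $4^k$, the $L^p(\Omega\times\R^d)$-norm of the solution
  needs a time of order at least $1/k$ to double. We use this truncation for about that long and then
  raise it to $4^{k+1}$, whatever the solution has done. The norm is then $O(2^k)$ while the height is
  $4^k$. Since $\sum 1/k=\infty$, the staircase reaches any time $T$.

  The proof in \cite{CH23} goes through pointwise moment bounds in terms of $p_t*|u_0|$, a renewal
  series, the factorization method, and estimates imported from \cite{CH19}. The proof in
  \cite{CFHS23} uses factorization, a martingale inequality in Banach spaces, exponential tail bounds,
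  and a sequence of hitting times. None of these is needed here, and the equation is never restarted.
  Apart from basic properties of the Walsh integral, we quote only the scalar
  Burkholder--Davis--Gundy (BDG) inequality and Kolmogorov's continuity theorem.
\end{remark}

\begin{remark}[Sources of the method]
  Truncating and then bounding the chance of reaching the truncation level is the scheme of
  \cite{DKZ19,CH23}. Pairing geometric levels with time allowances of divergent sum is due to Salins
  \cite{Sal22}; there, and in \cite{CFHS23}, the allowances are compared with hitting times. Joseph
  and Ovhal \cite{JO26} use a deterministic truncation level that varies in space, and weights that
  are doubly exponential in time, as our staircase is, appear in \cite{SZ21,JO26}. What we add is the
  deterministic staircase in time and the doubling estimate that goes with it.
\end{remark}

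\begin{example}[Critical coefficients]
  Theorem~\ref{T:Main} applies to $b(z)=z\log(e+|z|)$ and $\sigma(z)=z(\log(e+|z|))^{\alpha/2}$.
  Either function may be multiplied by $\cos(e^z)$, since the size of the local Lipschitz constants
  plays no role.
\end{example}

All the estimates we need concern the linear map $Z$. Let $\Norm{\cdot}_p$ be the norm of
$L^p(\Omega)$, and for a random field $X$ on $\R^d$ set
\begin{equation}\label{E:Norms}
  \Norm{X}_{p,p}:=\Big(\int_{\R^d}\E|X(x)|^p\,\ud x\Big)^{1/p},\qquad
  \Norm{X}_{p,\infty}:=\sup_{x\in\R^d}\Norm{X(x)}_p.
\end{equation}
For $a=(t,x)$ and $a'=(t',x')$ let $\rho(a,a'):=|t-t'|^{1/2}+|x-x'|$, and for a function $\varphi$ on
$[0,T]\times\R^d$ let
\[
  |\varphi|_\theta:=\sup_a|\varphi(a)|+\sup_{a\ne a'}\frac{|\varphi(a)-\varphi(a')|}{\rho(a,a')^\theta}.
\]

\begin{theorem}[Moment bounds for the convolutions]\label{T:Mom}
  Assume \eqref{E:Dalang}. Let $p\ge2$, let $F$ and $G$ be bounded predictable fields on
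  $(0,T]\times\R^d$, and write $Z=Z[F,G]$.
  \begin{enumerate}[(a)]
    \item If $\Norm{\cdot}$ is either of the norms \eqref{E:Norms}, then for $t\le T$,
      \begin{equation}\label{E:Mom}
        \Norm{Z(t)}\le\int_0^t\Norm{F(s)}\ud s
        +C_0\Big(\int_0^t(t-s)^{\alpha-1}\Norm{G(s)}^2\ud s\Big)^{1/2}.
      \end{equation}
    \item If $0<\theta<\alpha-(d+2)/p$, then $Z$ has a continuous version, and
      \begin{equation}\label{E:Sup}
        \big\||Z|_\theta\big\|_p\le C\sup_{s\le T}\big(\Norm{F(s)}_{p,p}+\Norm{G(s)}_{p,p}\big).
      \end{equation}
  \end{enumerate}
  The constants $C_0$ and $C$ do not depend on $F$, $G$ or $t$.
\end{theorem}

Bounds of this kind are known, and we include a complete proof. The norm $\Norm{\cdot}_{p,p}$ is used
together with factorization in \cite[Section~2]{CFHS23}. Global suprema are controlled by applying
Kolmogorov's theorem cube by cube in \cite{FK10,CJKS13}, and the H\"older exponents go back to
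\cite{SS02}.

The staircase also removes the logarithmic factor from \eqref{E:CFHS}.

\begin{corollary}[Osgood-type growth]\label{C:Osgood}
  Theorem~\ref{T:Main} remains true if \eqref{E:Growth} is replaced by the bounds
  $|b(z)|\le|z|\,g(|z|)$ and $|\sigma(z)|\le|z|\,g(|z|)^{\alpha/2}$ for all $z$, where
  $g:[0,\infty)\to[1,\infty)$ is nondecreasing and $\int_1^\infty\ud r/(rg(r))=\infty$.
\end{corollary}

Two questions lie outside the method: existence for constant initial data under the assumptions of
Theorem~\ref{T:Main} on $b$ and $\sigma$, and uniqueness among solutions that become unbounded at once.

Section~\ref{S:Moment} proves Theorem~\ref{T:Mom} and applies it to the truncated equations.
Section~\ref{S:Main} proves Theorem~\ref{T:Main} and Corollary~\ref{C:Osgood}.

\section{Moment bounds and truncated equations}\label{S:Moment}

\subsection{A convolution inequality -- Proof of part (a) of Theorem \ref{T:Mom}}

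Condition \eqref{E:Dalang} is used only through the following consequence: for $0<r\le T$ and
$x\in\R^d$,
\begin{equation}\label{E:Noise}
  (p_r*f)(x)\le(2\pi)^{-d}\int_{\R^d}e^{-r|\xi|^2/2}\hat f(\ud\xi)
  \le\Upsilon_\alpha\sup_\xi\,(1+|\xi|^2)^{1-\alpha}e^{-r|\xi|^2/2}\le Cr^{\alpha-1}.
\end{equation}

\begin{lemma}\label{L:Conv}
  Let $K_s(y)$ be a deterministic measurable kernel. Suppose that for each $s\in(0,T]$ there is a
  probability measure $\mu$ with $|K_s|\le c(s)\,p_{r(s)}*\mu$, where $c\ge0$ and $r\in(0,T]$ are
  measurable functions. Then, with $p$, $F$, $G$ and $\Norm{\cdot}$ as in Theorem~\ref{T:Mom}, the
  field
  \[
    J(x):=\int_0^T\!\!\int_{\R^d}K_s(x-y)\big[F(s,y)\,\ud y\,\ud s+G(s,y)\,W(\ud s,\ud y)\big]
  \]
  satisfies
  \[
    \Norm{J}\le\int_0^Tc(s)\Norm{F(s)}\ud s
    +C_0\Big(\int_0^Tc(s)^2\,r(s)^{\alpha-1}\Norm{G(s)}^2\ud s\Big)^{1/2}.
  \]
\end{lemma}

\begin{proof}
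  We have $\int|K_s(y)|\,\ud y\le c(s)$ and, by \eqref{E:Noise}, $|K_s|*f\le Cc(s)r(s)^{\alpha-1}$.
  Both norms are translation invariant, so Minkowski's inequality gives the bound for the term with
  $F$. By $2|GG'|\le G^2+G'^2$ and the symmetry of $f$, the quadratic variation of the stochastic
  integral is
  \begin{align*}
    V(x)&=\int_0^T\!\!\iint K_s(y)K_s(y')\,G(s,x-y)G(s,x-y')\,f(y-y')\,\ud y\,\ud y'\,\ud s\\
        &\le\int_0^T\!\!\int|K_s(y)|\,(|K_s|*f)(y)\,G(s,x-y)^2\,\ud y\,\ud s.
  \end{align*}
  By the BDG inequality, the squared $L^p(\Omega)$-norm of that integral is at most
  \[
    C\Norm{V(x)}_{p/2}\le C\int_0^Tc(s)r(s)^{\alpha-1}\int|K_s(y)|\Norm{G(s,x-y)}_p^2\,\ud y\,\ud s.
  \]
  To conclude, take the supremum over $x$, or take the norm of $L^{p/2}(\R^d,\ud x)$ and apply
  Minkowski's inequality.
\end{proof}

Part (a) of Theorem~\ref{T:Mom} is the case $K_s=p_{t-s}$, with the convention that $p_r=0$ for
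$r\le0$.

\subsection{Uniform bounds -- Proof of part (b) of Theorem \ref{T:Mom}}

We use Kolmogorov's theorem in the following form; see, e.g., \cite[Appendix~C]{Kho14}. Let
$Q=[0,T]\times[-m,m]^d$, $\gamma\le1$ and $0<\theta<\gamma-(d+2)/p$. If a random field $Y$ on any
probability space satisfies $\Norm{Y(a)-Y(a')}_p\le B\rho(a,a')^\gamma$ for $a,a'\in Q$, then it has a
continuous version on $Q$, and
\begin{equation}\label{E:Kol}
  \big\|[Y]_Q\big\|_p\le C(Q,p,\gamma,\theta)\,B,\qquad\text{where}\quad
  [Y]_Q:=\sup_{a\ne a'\in Q}\frac{|Y(a)-Y(a')|}{\rho(a,a')^\theta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:Mom} (b)]
  Choose $\gamma$ with $\theta+(d+2)/p<\gamma<\alpha$.

  \medskip\noindent{\bf Step 1.} Let $0\le t\le t+h\le T$, $z\in\R^d$ and $\delta:=\sqrt h+|z|$. We
  show that, in both norms \eqref{E:Norms},
  \begin{equation}\label{E:Inc}
    \Norm{Z(t+h,\cdot+z)-Z(t,\cdot)}\le C\delta^\gamma\sup_{s\le T}\big(\Norm{F(s)}+\Norm{G(s)}\big).
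  \end{equation}
  This increment is the field $J$ of Lemma~\ref{L:Conv} for $K_s=p_{t+h-s}(\cdot+z)-p_{t-s}$, which
  vanishes for $s\ge t+h$. Put $r=t-s$ if $s<t$, and $r=t+h-s$ if $t\le s<t+h$. We claim that
  \begin{equation}\label{E:Kernel}
    |K_s|\le C\big(\delta/\sqrt r\big)^\gamma\,p_r*\mu\quad\text{for some probability measure }\mu
  \end{equation}
  (compare \cite[Lemma~3.1]{CH19}). By the semigroup property, any average of translates of kernels
  $p_{r'}$ with $r'\ge r$ has the form $p_r*\mu$. If $\delta\ge\sqrt r$, the triangle inequality
  therefore gives \eqref{E:Kernel}. If $\delta<\sqrt r$, then $s<t$, and the elementary bounds
  $|\partial_rp_r|\le Cr^{-1}p_{2r}$ and $|\nabla p_r|\le Cr^{-1/2}p_{2r}$ give
  \[
    |K_s|=\Big|\int_0^1\frac{\ud}{\ud\eta}\,p_{r+\eta h}(\cdot+\eta z)\,\ud\eta\Big|
    \le C\Big(\frac hr+\frac{|z|}{\sqrt r}\Big)\int_0^1p_{2(r+\eta h)}(\cdot+\eta z)\,\ud\eta.
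  \]
  The factor in parentheses is at most $\delta/\sqrt r\le(\delta/\sqrt r)^\gamma$, so
  \eqref{E:Kernel} holds again. Now \eqref{E:Inc} follows from Lemma~\ref{L:Conv}, because
  $r^{-\gamma/2}$ and $r^{\alpha-1-\gamma}$ are integrable on $(0,T)$.

  \medskip\noindent{\bf Step 2.} Since $F$ and $G$ are bounded, \eqref{E:Inc} for
  $\Norm{\cdot}_{p,\infty}$ and Kolmogorov's theorem give a continuous version of $Z$. To bound it on
  all of $\R^d$, we treat a spatial shift as additional randomness. Let $w$ be a strictly positive
  probability density on $\R^d$. On $\Omega\times\R^d$ with the measure $\PP\otimes w(y)\ud y$,
  consider the continuous field
  \[
    Y(t,x):=w(y)^{-1/p}Z(t,x+y),\qquad(t,x)\in Q:=[0,T]\times[-2,2]^d.
  \]
  The $L^p$-norms of its increments are exactly the $\Norm{\cdot}_{p,p}$-norms in \eqref{E:Inc}. With
  $B$ denoting the supremum on the right of \eqref{E:Sup}, we get from \eqref{E:Kol} that
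  \[
    \E\,S^p\le CB^p,\qquad\text{where}\quad S^p:=\int_{\R^d}[Z(\cdot,\cdot+y)]_Q^p\,\ud y.
  \]
  If $|x-x'|\le1$, then $x-y$ and $x'-y$ lie in $[-2,2]^d$ for all $y\in x+[0,1]^d$. Integrating over
  these $y$ only, we see that $|Z(a)-Z(a')|\le S\rho(a,a')^\theta$ for $a=(t,x)$ and $a'=(t',x')$. As
  $Z(0,\cdot)=0$, this gives $\sup|Z|\le T^{\theta/2}S$, which in turn controls the pairs with
  $|x-x'|>1$. Hence $|Z|_\theta\le CS$, and \eqref{E:Sup} follows.
\end{proof}

\subsection{The truncated equations}

For a step function $R:(0,T]\to(0,\infty]$ and a field $X$, let $X^R(t,x)$ be the point of
$[-R(t),R(t)]$ nearest to $X(t,x)$. The equation {\it truncated at level $R$} is
\begin{equation}\label{E:Trunc}
  u(t,x)=(p_t*u_0)(x)+Z\big[b(u^R),\sigma(u^R)\big](t,x).
\end{equation}
For $R\equiv\infty$ it is \eqref{E:Mild}. We shall use the {\it locality} of the integrals: if, on some
event, $(F,G)=(F',G')$ a.e.\ on $(0,t]\times\R^d$, then $Z[F,G](t,x)=Z[F',G'](t,x)$ a.s.\ on that
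event. Indeed, a continuous local martingale stays at zero for as long as its quadratic variation does.

\begin{lemma}\label{L:Trunc}
  Assume \eqref{E:Dalang}. Let $u_0\in L^\infty\cap L^p$ with $p>(d+2)/\alpha$, and let $b$ and
  $\sigma$ be locally Lipschitz and vanish at zero.
  \begin{enumerate}[(i)]
    \item If $R$ is bounded, then \eqref{E:Trunc} has a continuous solution with
      $\sup_{t\le T}\Norm{u(t)}_{p,p}<\infty$.
    \item Let $u$ and $v$ solve the equations truncated at levels $R$ and $R'$. Then $u(t,x)=v(t,x)$
      a.s.\ on the event that, for some $N\in\mathbb N$,
      \begin{equation}\label{E:Event}
        |u|\le R\wedge N\quad\text{and}\quad|v|\le R'\wedge N\qquad\text{a.e.\ on }(0,t]\times\R^d.
      \end{equation}
  \end{enumerate}
\end{lemma}

\begin{proof}
  This is the usual contraction argument. For either norm in \eqref{E:Norms}, let
  $\mathcal N(X):=\sup_{t\le T}e^{-\beta t}\Norm{X(t)}$. If $F$ and $G$ are bounded and predictable and
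  $|F|,|G|\le L|X|$, then by \eqref{E:Mom},
  \begin{equation}\label{E:Contr}
    \mathcal N(Z[F,G])\le CL\big(\beta^{-1}+\beta^{-\alpha/2}\big)\mathcal N(X)\le\tfrac12\mathcal N(X),
  \end{equation}
  once $\beta=\beta(L)$ is large enough.

  (i) Use $\Norm{\cdot}_{p,p}$. The truncated coefficients are bounded, Lipschitz uniformly in time,
  and zero at zero, and $\Norm{p_t*u_0}_{L^p}\le\Norm{u_0}_{L^p}$. By \eqref{E:Contr}, the right side
  of \eqref{E:Trunc} is thus a contraction of the Banach space of predictable fields with finite
  $\mathcal N$. Evaluate it at the fixed point, and let $u$ be the continuous version given by
  Theorem~\ref{T:Mom}(b). Then $u$ equals the fixed point a.e., so by locality it satisfies
  \eqref{E:Trunc} at every $(t,x)$.

  (ii) Use $\Norm{\cdot}_{p,\infty}$. Fix $N$, and let $\chi(t)$ be the indicator of \eqref{E:Event}.
  This process is nonincreasing, adapted and left-continuous, hence predictable. Put
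  \[
    X:=\chi\,(u^N-v^N),\qquad F:=\chi\,\big(b(u^N)-b(v^N)\big),\qquad
    G:=\chi\,\big(\sigma(u^N)-\sigma(v^N)\big).
  \]
  By locality, $|X|\le\chi|u-v|\le|Z[F,G]|$ a.s.\ at every $(t,x)$. So \eqref{E:Contr} gives
  $\mathcal N(X)\le\mathcal N(\chi(u-v))\le\frac12\mathcal N(X)$. Since $X$ is bounded, all three
  quantities vanish.
\end{proof}

\section{Proof of Theorem \ref{T:Main}}\label{S:Main}

\begin{proof}[Proof of Theorem \ref{T:Main}]
  Fix $T>0$ and $\theta\in(0,\alpha)$. As $u_0$ is bounded, we may increase $p$ and assume that
  $\theta<\alpha-(d+2)/p$. The constants $C$ below do not depend on $n$ or $k$.

  \medskip\noindent{\bf Step 1.} We build the staircase. By \eqref{E:Growth}, and because $b$ and
  $\sigma$ are locally Lipschitz and vanish at zero, there is $L\ge1$ such that, with $\lambda_k:=Lk$,
  \begin{equation}\label{E:Lambda}
    |b(z)|\le\lambda_k|z|\quad\text{and}\quad|\sigma(z)|\le\lambda_k^{\alpha/2}|z|
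    \qquad\text{for }|z|\le4^k,\ k\ge1.
  \end{equation}
  Choose $\epsilon>0$ with $\epsilon+C_0(\epsilon^\alpha/\alpha)^{1/2}\le1/2$, and let $n\ge1$. Since
  $\sum_{k\ge n}1/\lambda_k=\infty$, we can partition $(0,T]$, from left to right, into finitely many
  intervals $I_n,I_{n+1},\dots$ of lengths $|I_k|\le\epsilon/\lambda_k$. Set
  \[
    R_n(t):=4^k\quad\text{for }t\in I_k.
  \]
  Let $u_n$ be the solution given by Lemma~\ref{L:Trunc}(i) for the level $R_n$. Then
  $u_n=p_t*u_0+Z[F_n,G_n]$, where $F_n:=b(u_n^{R_n})$ and $G_n:=\sigma(u_n^{R_n})$ are bounded and
  satisfy
  \begin{equation}\label{E:FG}
    |F_n|\le\lambda_k|u_n|\quad\text{and}\quad|G_n|\le\lambda_k^{\alpha/2}|u_n|
    \qquad\text{on }I_k\times\R^d.
  \end{equation}

  \medskip\noindent{\bf Step 2.} We prove the doubling estimate
  \begin{equation}\label{E:Double}
    M_k:=\sup_{t\in I_k}\Norm{u_n(t)}_{p,p}\le2^k\Norm{u_0}_{L^p}.
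  \end{equation}
  Let $t\in I_k$, and split both integrals in \eqref{E:Mom} along the partition. The integral of
  $(t-s)^{\alpha-1}$ over $I_j\cap(0,t)$ is at most $|I_j|^\alpha/\alpha$. So \eqref{E:FG} and the
  subadditivity of the square root give
  \[
    \Norm{u_n(t)}_{p,p}
    \le\Norm{u_0}_{L^p}+\sum_{j=n}^k\Big(\lambda_j|I_j|+\frac{C_0}{\sqrt\alpha}\big(\lambda_j|I_j|\big)^{\alpha/2}\Big)M_j
    \le\Norm{u_0}_{L^p}+\frac12\sum_{j=n}^kM_j.
  \]
  As $M_k$ is finite, it follows that $M_k\le2\Norm{u_0}_{L^p}+\sum_{j=n}^{k-1}M_j$. Induction on $k$
  yields \eqref{E:Double}, because $2+\sum_{j=1}^{k-1}2^j=2^k$.

  \medskip\noindent{\bf Step 3.} We show that the event
  $A_n:=\{|u_n|\le R_n\text{ on }(0,T]\times\R^d\}$ is likely. Apply \eqref{E:Sup} to $F_n$ and $G_n$,
  both set to zero after the end of $I_k$. By \eqref{E:FG}, \eqref{E:Double} and
  $1\le\lambda_j\le\lambda_k$ for $j\le k$,
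  \[
    \E\sup_{I_k\times\R^d}|u_n|\le\Norm{u_0}_{L^\infty}+C\lambda_k2^k\Norm{u_0}_{L^p}\le C\lambda_k2^k.
  \]
  Markov's inequality on each interval of the partition now gives
  \begin{equation}\label{E:Tail}
    \PP(A_n^c)\le\sum_{k:\,I_k\ne\emptyset}\frac{C\lambda_k2^k}{4^k}\le C\sum_{k\ge n}k\,2^{-k},
  \end{equation}
  which is summable in $n$. By the Borel--Cantelli lemma, a.s.\ $A_n$ occurs for all large $n$.

  \medskip\noindent{\bf Step 4.} By Lemma~\ref{L:Trunc}(ii) and continuity, the paths of $u_n$ and
  $u_m$ coincide a.s.\ on $A_n\cap A_m$. Hence the sequence $(u_n)$ is a.s.\ eventually constant. Its
  pointwise limit $u$, taken to be zero where no finite limit exists, is predictable and equals $u_n$
  a.s.\ on $A_n$. In particular its paths are a.s.\ bounded and continuous. On $A_n$ we have
  $F_n=b(u)$ and $G_n=\sigma(u)$, so by locality \eqref{E:Mild} holds a.s.\ on each $A_n$, and
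  therefore a.s. This proves (a).

  Part (b) is Lemma~\ref{L:Trunc}(ii) with $R=R'\equiv\infty$.

  For (c), note that on $A_n$ we have $u-p_t*u_0=Z[F_n,G_n]$, whose norm $|\cdot|_\theta$ is a.s.\
  finite by \eqref{E:Sup}. The function $(p_t*u_0)(x)$ is bounded and Lipschitz on
  $[t_0,T]\times\R^d$, since $u_0$ is bounded. This gives (c) for the chosen $\theta$. By (b), the
  continuous field $u$ does not depend on that choice, so we may let $\theta\uparrow\alpha$ along a
  sequence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Osgood}]
  Now \eqref{E:Lambda} holds with the nondecreasing sequence $\lambda_k:=g(4^k)$, and
  $\sum_k1/\lambda_k=\infty$ because $\int_{4^k}^{4^{k+1}}\ud r/(rg(r))\le(\log4)/\lambda_k$. The
  indices with $\lambda_k>k^2$ contribute only a finite amount to this series. For those indices we
  may therefore take $I_k=\emptyset$ in Step~1 and $M_k=0$ in Step~2. The last sum in \eqref{E:Tail}
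  becomes $\sum_{k\ge n}k^22^{-k}$, which is still summable in $n$, and nothing else changes.
\end{proof}

\end{document}
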